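\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\Gm}{\Gamma_{n-1}}
\newcommand{\HQ}{\C^{2n}/\!/\Gamma_n}
\newcommand{\XG}{X_{\Gamma,n}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Hilbert schemes and wreath products\\ without Weyl's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite subgroup $\G\subset SL_2(\C)$, Wang constructed a morphism
from the Hilbert quotient of $\C^{2n}$ by the wreath product $\Gn$ to a
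variety of $\G$-stable subschemes of $\C^2$. His proof depends on an
extension to wreath products of Weyl's theorem on generators of invariant
rings. We give a proof in which that theorem is replaced by one division
of power series, and which needs neither generators nor induction. We also
give a short proof of Wang's identification of the Koszul--Thom character
of $\Gn$ with a tensor power of the Koszul--Thom character of $\G$.
\end{abstract}

\section*{Introduction}

Ito and Nakamura \cite{IN}, and independently Ginzburg and Kapranov,
realized the minimal resolution of a simple singularity $\C^2/\G$ as the
Hilbert quotient $\C^2/\!/\G$, the variety of free $\G$-orbits and their
flat limits. For the symmetric group, Haiman \cite[Section 4]{H1}
constructed a morphism from $\C^{2n}/\!/S_n$ to the Hilbert scheme
$(\C^2)^{[n]}$, and he later proved it to be an isomorphism \cite{H2}.

Wang \cite{W1} brought these two settings together by means of the wreath
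product $\Gn=\G^n\rtimes S_n$. Let $N$ be the order of $\G$, let $R$ be
its regular representation, and let $\XG\subset(\C^2)^{[nN]}$ be the
variety of $\G$-stable ideals whose quotient is isomorphic to
$R^{\oplus n}$. The main theorem of \cite{W1} (Theorem 1 there, also
reviewed in \cite{W2}) says that
\[
 \varphi:\HQ\longrightarrow\XG,\qquad J\longmapsto J\cap\C[x_1,y_1],
\]
is a well-defined morphism. The difficulty is that eliminating variables
does not in general preserve flatness, so the colength of
$J\cap\C[x_1,y_1]$ might drop at special points $J$. To exclude this, one
shows that every $\Gm$-invariant polynomial is congruent modulo $J$ to a
polynomial in $x_1,y_1$.

The proofs of this congruence known to us, Haiman's for trivial $\G$ and
Wang's in general, have two stages. One first needs Weyl's theorem
\cite{Wey}, extended to wreath products by induction on $n$ in
\cite[Lemma 1]{W1}: the power sums $\sum_i f(x_i,y_i)$ with
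$f\in\C[x,y]^\G$ generate the algebra of invariants. One then checks the
congruence on these generators.

In this note we remove the first stage. We use products in place of power
sums, and the congruence is read off from the identity
\[
 F(x_2,y_2)\cdots F(x_n,y_n)
 =\frac{F(x_1,y_1)\,F(x_2,y_2)\cdots F(x_n,y_n)}{F(x_1,y_1)} .
\]
Here $F$ is a $\G$-invariant polynomial depending on formal parameters and
equal to $1$ when they vanish. The coefficients of the left sides
\emph{span} the invariants in the last $n-1$ pairs of variables, for the
plain reason that they include the sums over the group of all monomials.
On the right, the numerator is $\Gn$-invariant and the denominator involves
only $x_1,y_1$. Beyond this identity, the proof needs only averaging over a
finite group and the definition of the Hilbert scheme.

The ingredients are classical. Such products are the generating functions
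of the elementary multisymmetric functions (cf.\ \cite{V}). The division is
the familiar way of passing from the symmetric functions of all the roots
of a polynomial to those of all but one. Adding parameters and comparing
coefficients is a standard device for symmetric tensors; it is used in
\cite[Section 1]{ES}, where it is credited to Laksov. The statement of
Lemma~\ref{lem} below also follows from \cite[Lemma 1]{W1}. For trivial
$\G$ it is closely related to the universal family of zero-cycles, compare
\cite{Ry}. What we contribute is the direct route from these ingredients to
the morphism $\varphi$.

The other principal result of \cite{W1} (Theorem 3 there) equates two
virtual characters of $\Gn$, and thereby interprets the weighted bilinear
form of Frenkel, Jing and Wang \cite{FJW} as an Euler form. Wang proves it
by computing traces on exterior monomials in terms of minors. In a remark
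he also sketches an argument which splits the exterior algebra by
multidegree, and which relies on an expansion formula not proved there. We
take up this idea but split by parity only. The pieces are then exactly the
terms in the definition of the tensor power, so no expansion formula is
needed. The sign rule involved is the standard one for tensor powers of
graded spaces, as in Atiyah \cite{A}.

The note is arranged as follows. Sect.~\ref{sec_morph} proves the main
theorem. Sect.~\ref{sec_char}, which is independent of it, treats the two
virtual characters and the bilinear form. No result of \cite{W1} is used.

\section{The morphism from the Hilbert quotient}\label{sec_morph}

Throughout this section $\G\subset SL_2(\C)$ is a finite subgroup of order
$N$, and $n\geq1$.

\subsection{Invariants of wreath products}

Put $B=\C[x,y]$ and $P=B^{\otimes n}=\C[x_1,y_1,\dots,x_n,y_n]$. For
$b\in B$ we write $b^{(i)}=b(x_i,y_i)$, and we put $B^{(1)}=\C[x_1,y_1]$.
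The group $\Gn=\G^n\rtimes S_n$ acts on $P$, with $\G^n$ acting on the
tensor factors separately and $S_n$ permuting them. It contains
$\G\times\Gm$ as a subgroup of index $n$, where $\G$ acts on the first
factor and $\Gm$ on the others.

\begin{lemma}\label{lem}
The space $P^{\Gm}$ is spanned by the products $b^{(1)}q$ with $b\in B$ and
$q\in P^{\Gn}$.
\end{lemma}

\begin{proof}
The products $b_1^{(1)}\cdots b_n^{(n)}$ with $b_j\in B$ span $P$, so their
sums over $\Gm$ span $P^{\Gm}$. With $f_j=\sum_{g\in\G}g\,b_j\in B^\G$,
such a sum equals
\[
 b_1^{(1)}\cdot\sum_\sigma f_2^{(\sigma(2))}\cdots f_n^{(\sigma(n))},
\]
where $\sigma$ runs over the permutations of $\{2,\dots,n\}$. Put
$F=1+t_2f_2+\dots+t_nf_n$. The sum over $\sigma$ is the coefficient of
$t_2\cdots t_n$ in
\begin{equation}\label{eq_div}
 F^{(2)}\cdots F^{(n)}
 =\bigl(F^{(1)}\bigr)^{-1}\cdot\bigl(F^{(1)}F^{(2)}\cdots F^{(n)}\bigr)
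 \in P[[t_2,\dots,t_n]].
\end{equation}
The first factor on the right has coefficients in $B^{(1)}$, since $F$ has
constant term $1$. The second has coefficients in $P^{\Gn}$.
\end{proof}

\subsection{Hilbert schemes and the Hilbert quotient}\label{subsec_hilb}

We recall the definitions. Let $S$ be a commutative $\C$-algebra. A
morphism from $\Spec S$ to the Hilbert scheme $(\C^2)^{[d]}$ is the same as
a quotient algebra of $S\otimes B$ which is locally free of rank $d$ over
$S$. The same holds for $(\C^{2n})^{[d]}$ with $P$ in place of $B$.

The variety $\XG$ consists of the $\G$-stable ideals $I\in(\C^2)^{[nN]}$
with $B/I\cong R^{\oplus n}$ as $\G$-modules. It is a union of connected
components of the $\G$-fixed locus, since the character of $B/I$ is locally
constant on that locus.

The Hilbert quotient $\HQ$ is the reduced closure of the set of free
$\Gn$-orbits in $(\C^{2n})^{[n!N^n]}$. Over an affine open subset $\Spec S$
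it carries a universal quotient algebra $A$ of $S\otimes P$, locally free
over $S$. The action of $\Gn$ descends to $A$, and every fiber of $A$ is
the regular representation $\C[\Gn]$. Indeed, stability of the ideal and
the values of the traces on $A$ are closed conditions, and they hold on the
dense set of free orbits.

If a finite group $G$ acts $S$-linearly on an $S$-module $M$, then $M^G$ is
the image of the idempotent $|G|^{-1}\sum_{g\in G}g$. Hence $M^G$ is a
direct summand of $M$, and taking invariants preserves surjections and
commutes with base change.

\subsection{Construction of the morphism}

\begin{theorem}[{\cite[Theorem 1]{W1}}]\label{th_main}
The assignment $J\mapsto J\cap\C[x_1,y_1]$ defines a morphism
$\varphi:\HQ\to\XG$.
\end{theorem}

\begin{proof}
Let $S$ and $A$ be as in Subsection~\ref{subsec_hilb}. The direct summands
$A^{\Gn}$ and $A^{\Gm}$ of $A$ are locally free over $S$.

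Each fiber of $A^{\Gn}$ is one-dimensional and contains the unit element,
so $A^{\Gn}=S\cdot1$. Thus $P^{\Gn}$ maps into $S\cdot 1$. Since $A^{\Gm}$
is the image of $S\otimes P^{\Gm}$, Lemma~\ref{lem} shows that the
$\G$-equivariant algebra homomorphism
\begin{equation}\label{eq_onto}
 S\otimes B\longrightarrow A^{\Gm},\qquad s\otimes b\longmapsto s\,b^{(1)},
\end{equation}
is surjective.

The restriction of $\C[\Gn]$ to the index $n$ subgroup $\G\times\Gm$ is the
sum of $n$ copies of $R\otimes\C[\Gm]$. So each fiber of $A^{\Gm}$ is
$R^{\oplus n}$ as a $\G$-module, and (\ref{eq_onto}) defines a morphism
$\Spec S\to\XG$. As (\ref{eq_onto}) commutes with base change, these
morphisms glue. For the same reason the image of a point $J$ is the kernel
of $B\to P/J$, $b\mapsto b^{(1)}$, which is $J\cap\C[x_1,y_1]$.
\end{proof}

\begin{remark}
The logarithm of (\ref{eq_div}) is a relation between power sums, of the
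kind used in \cite{H1,W1}. Power sums do not span the invariants, so after
taking logarithms one must prove that they generate them. The product form
avoids that step.
\end{remark}

\begin{remark}
\begin{enumerate}
\item The morphism $\varphi$ sends the free orbit of $(p_1,\dots,p_n)$ to
$\G p_1\cup\dots\cup\G p_n$. Counting fixed points by characters, one sees
that the reduced subschemes in $\HQ$ are the free $\Gn$-orbits, and that
those in $\XG$ are the unions of $n$ distinct free $\G$-orbits. So
$\varphi$ is a bijection between these two open sets. The variety $\XG$ is
smooth, being open in the fixed locus of a finite group on the smooth
variety $(\C^2)^{[nN]}$ \cite{Fo}. By Zariski's main theorem the bijection
is an isomorphism, as noted in \cite{W1}.
\item The proofs of Lemma~\ref{lem} and of the surjectivity of
(\ref{eq_onto}) apply to any commutative $\C$-algebra $B$ with an action of
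a finite group $\G$, and to any base $S$, reduced or not. Thus every flat
family of $\Gn$-stable subschemes of $(\Spec B)^n$ with fibers affording
$\C[\Gn]$ yields a flat family of $\G$-stable subschemes of $\Spec B$ with
fibers affording $R^{\oplus n}$.
\item The isomorphism statements for $\HQ$ proposed in \cite{W1} appear
there as conjectures. They are not part of Theorem~\ref{th_main}, and we do
not assert them.
\end{enumerate}
\end{remark}

\section{The Koszul--Thom character}\label{sec_char}

In this section $\G$ is any subgroup of $GL_k(\C)$, finite or not, until we
specialize in Subsection~\ref{subsec_form}. For a finite-dimensional
representation $W$ of a group, $\lambda(W)$ denotes the virtual character
$\sum_i(-1)^i\Lambda^iW$.

\subsection{Tensor powers of virtual characters}

If $E$ is a finite-dimensional representation of $\G$, then $\Gn$ acts
naturally on $E^{\otimes n}$. Let $\sgn$ be the sign character of $S_m$,
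pulled back to $\G_m$. The $n$-th tensor power of a difference of two
representations $E,O$ of $\G$ is the virtual character (cf.\ \cite{FJW,W1})
\begin{equation}\label{eq_eta}
 \eta_n(E-O)=\sum_{m=0}^n(-1)^m\Ind_{\G_{n-m}\times\G_m}^{\Gn}
 \Bigl(E^{\otimes(n-m)}\boxtimes\bigl(\sgn\otimes O^{\otimes m}\bigr)\Bigr).
\end{equation}

\begin{remark}
We recall why (\ref{eq_eta}) depends only on the virtual character
$\xi=E-O$. Let $\beta,\gamma$ be the characters of $E,O$. For
$(g,\sigma)\in\Gn$ and a cycle $c=(i_1\cdots i_r)$ of $\sigma$, put
$g_c=g_{i_r}\cdots g_{i_1}$. The trace of $(g,\sigma)$ on $E^{\otimes n}$
is $\prod_c\beta(g_c)$. The cosets in (\ref{eq_eta}) fixed by $(g,\sigma)$
correspond to the unions $T$ of cycles of $\sigma$, and
$(-1)^{|T|}\sgn(\sigma|_T)$ contributes a factor $-1$ for each cycle in
$T$. The value of (\ref{eq_eta}) at $(g,\sigma)$ is therefore
\[
 \sum_T\prod_{c\not\subset T}\beta(g_c)\prod_{c\subset T}\bigl(-\gamma(g_c)\bigr)
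 =\prod_c\xi(g_c),
\]
which is the other usual description of $\eta_n(\xi)$.
\end{remark}

\subsection{Splitting the exterior algebra by parity}

\begin{theorem}[{\cite[Theorem 3]{W1}}]\label{th_char}
We have $\lambda(\C^{kn})=\eta_n(\lambda(\C^k))$ as virtual characters of
$\Gn$.
\end{theorem}

\begin{proof}
Let $E$ and $O$ be the even and odd parts of $\Lambda\C^k$, so that
$\lambda(\C^k)=E-O$. For $T\subset\{1,\dots,n\}$, let $M_T$ be the span of
the products $\omega_1\wedge\dots\wedge\omega_n$, where $\omega_i$ lies in
the exterior algebra of the $i$-th copy of $\C^k$, and is odd for $i\in T$
and even for $i\notin T$. The wedge product identifies
$(\Lambda\C^k)^{\otimes n}$ with $\Lambda\C^{kn}$, so
\[
 \Lambda\C^{kn}=\bigoplus_T M_T ,
\]
and the elements of $M_T$ have the parity of $|T|$.

The group $\Gn$ permutes the $M_T$ with $|T|=m$ transitively. The
stabilizer of $T=\{n-m+1,\dots,n\}$ is $\G_{n-m}\times\G_m$. Since even
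elements are central and odd elements anticommute, it acts on $M_T$ as on
$E^{\otimes(n-m)}\boxtimes(\sgn\otimes O^{\otimes m})$. Hence
$\bigoplus_{|T|=m}M_T$ is the $m$-th induced module in (\ref{eq_eta}), and
it enters $\lambda(\C^{kn})$ with the sign $(-1)^m$.
\end{proof}

\subsection{The weighted bilinear form}\label{subsec_form}

Now let $\G\subset SL_2(\C)$ be finite. The weighted bilinear form of
\cite{FJW} on the representation ring $R_\Z(\Gn)$ is
\[
 \langle f,f'\rangle
 =\frac1{|\Gn|}\sum_{u\in\Gn}\eta_n(\lambda(\C^2))(u)\,f(u)\,f'(u^{-1}).
\]
Let $K^0_{\Gn}(\C^{2n})$ be the Grothendieck group of bounded complexes of
$\Gn$-equivariant coherent sheaves on $\C^{2n}$ with cohomology supported
at the origin. It carries the Euler form
$\chi(-,-)=\sum_i(-1)^i\dim\Ext^i_{\Gn}(-,-)$. Let $\OO_0$ be the
structure sheaf of the origin.

\begin{corollary}[{\cite[Theorem 5]{W1}}]
The map $U\mapsto\OO_0\otimes U$ is an isometry from
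$(R_\Z(\Gn),\langle\ ,\ \rangle)$ onto $(K^0_{\Gn}(\C^{2n}),\chi)$. Both
forms are symmetric and positive semidefinite.
\end{corollary}

\begin{proof}
Equivariant coherent sheaves supported at the origin have finite length,
and the simple ones are the $\OO_0\otimes U$ with $U$ irreducible. So the
map is bijective. The representation $W=\C^{2n}$ is symplectic, hence
self-dual. The Koszul complex $\OO_W\otimes\Lambda^\bullet W^*\otimes U$ is
a projective resolution of $\OO_0\otimes U$. Together with
Theorem~\ref{th_char} this gives
\[
 \chi(\OO_0\otimes U,\OO_0\otimes U')
 =\sum_i(-1)^i\dim\Hom_{\Gn}(\Lambda^iW\otimes U,U')=\langle U,U'\rangle .
\]
The eigenvalues of $u\in\Gn$ on $W$ fall into pairs
$\zeta_j,\bar\zeta_j$ of roots of unity. So the weight
$\lambda(W)(u)=\det(1-u)=\prod_j|1-\zeta_j|^2$ is nonnegative and takes the
same value at $u$ and $u^{-1}$. Since $f(u^{-1})=\overline{f(u)}$ for
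$f\in R_\Z(\Gn)$, the last assertion follows.
\end{proof}

\end{document}
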